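\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ed}{\mathscr{E}}
\newcommand{\se}{\mathsf{e}}
\numberwithin{equation}{section}

\begin{document}
\title[Random EKR theorems at every edge probability]{Erd\H{o}s--Ko--Rado theorems on permutations and perfect matchings at every edge probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gunderson, Meagher, Morris, Pantangi and Shirazi found the sharp threshold at which a random spanning subgraph of the derangement graph, on permutations or on perfect matchings, has the independence number of the whole graph. We determine this independence number asymptotically for every edge probability, and we sharpen their threshold to a hitting time theorem with a limiting distribution. Both results hold for $t$-intersecting families whenever $t\le(1-\xi)n$. The main tool is a removal lemma, which we prove using entropy. It also yields, for large $n$, the conjecture of Godsil and Meagher on $t$-intersecting families of perfect matchings.
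\end{abstract}
\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado (EKR) theorem~\cite{EKR} says that for $n>2k$, a largest family of pairwise intersecting $k$-subsets of an $n$-set consists of all the sets through one point. It therefore describes the maximum independent sets of the Kneser graph. This paper concerns its analogues for permutations and perfect matchings, and what happens to them when edges are deleted at random.

We treat the two settings together. The \emph{host} is either $\mathcal K_{n,n}$, in which case we set $\kappa=1$, or $\mathcal K_{2n}$, in which case we set $\kappa=2$. Let $\Omega$ be the set of perfect matchings of the host, so that $\Omega=\mathrm{Sym}(n)$ when $\kappa=1$. Let $G=G(n,t)$ be the graph on $\Omega$ in which $\sigma$ and $\tau$ are adjacent if $|\sigma\cap\tau|<t$. Its independent sets are the \emph{$t$-intersecting} families, and $G(n,1)$ is the \emph{derangement graph}. We write $V=|\Omega|$ and $d$ for the valency of $G$.

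For a matching $X$ in the host, the \emph{star} $\calS_X$ is the set of members of $\Omega$ that contain $X$. If $|X|=t+2r$ with $r\ge0$, then the \emph{Frankl family with centre $X$} is the independent set
\[
F_X=\{\sigma\in\Omega:\ |\sigma\cap X|\ge t+r\}.
\]
Let $N$ be the largest size of a Frankl family, and call those of size $N$ \emph{maximum}.

For $t=1$, the maximum independent sets of $G$ are the stars of single edges; see~\cite{CK,DF,LM} for permutations and~\cite{GM,MM} for perfect matchings. For permutations, stars were shown to be extremal for fixed $t$ in~\cite{EFP}, and for growing $t$ in~\cite{KLMS,KZ}. Kupavskii~\cite{Kup} proved that $\alpha(G)=N$ for $t\le(1-\xi)n$ and $n$ large. His range was extended in~\cite{Sae}, and then to all $t$ by Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS}. For perfect matchings, Godsil and Meagher~\cite{GMbook} conjectured that stars are extremal whenever $n\ge 3t/2+1$. Lindzey~\cite{Lin} proved this for fixed $t$ and large $n$, and the case $t=2$ is settled in~\cite{FMS}.

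Let $G_p$ be obtained by keeping each edge of $G$ independently with probability $p$. For Kneser graphs, the threshold for $\alpha(G_p)=\alpha(G)$ was found in~\cite{BBN,BKL,BNR,DT,DK}, and hitting time versions are due to Balogh, Krueger and Luo~\cite{BKL} and Yang~\cite{Yang}. For derangement graphs, the known result is the following. Here $K$ is the number of edges of the host, and $M=d/(\kappa(n-1))$ is the number of neighbours in a star of any vertex outside it.

\begin{theorem}[Gunderson, Meagher, Morris, Pantangi and Shirazi~\cite{GMMPS}]\label{thm:old}
Let $t=1$, $L_0=\ln(K(V-N))$ and $\varepsilon>0$. If $p\ge(1+\varepsilon)L_0/M$, then with high probability every maximum independent set of $G_p$ is a star. If $p\le(1-\varepsilon)L_0/M$, then with high probability $\alpha(G_p)>N$.
\end{theorem}

This leaves open how large $\alpha(G_p)$ is below the threshold, what happens at the threshold, and what happens for $t>1$. Pokhachevskiy and Raigorodskii~\cite{PR} recently studied such questions for general graphs, up to constant factors. Their threshold theorems require each vertex outside a maximum independent set to be adjacent to at least $31/32$ of it, which fails here.

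\emph{Throughout, $\xi\in(0,1)$ is fixed, $1\le t=t(n)\le(1-\xi)n$, and $n\to\infty$.} Our first result covers every $p$. We write $q=d/V$, and $\GG(V,p)$ for the Erd\H{o}s--R\'enyi random graph.

\begin{theorem}\label{thm:allp}
For every $p=p(n)\in[0,1]$, with high probability
\[
\alpha(G_p)=(1+o(1))\max\{N,\ \EE\,\alpha(\GG(V,pq))\}.
\]
If $pd\to\infty$, then this equals $(1+o(1))\max\{N,\ 2V\ln(pd)/(pd)\}$. In particular,
\[
p_a:=\frac{2t\ln n}{qN}
\]
is a sharp threshold for $\alpha(G_p)=(1+o(1))N$.
\end{theorem}

For the exact problem, give the edges of $G$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. For a spanning subgraph $H$ of $G$, let $\delta^*(H)$ be the least number of $H$-neighbours in $F$ of a vertex $v\notin F$, over all maximum Frankl families $F$. Write $d_F(v)$ for the number of $G$-neighbours of $v$ in $F$, and set
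\[
\Lambda_b(p)=\sum_{F\text{ maximum}}\ \sum_{v\notin F}\PP\big[\mathrm{Bin}(d_F(v),p)\le b\big]\qquad(b=0,1).
\]

\begin{theorem}\label{thm:hit}
With high probability, the following hold for all $p\in[0,1]$ simultaneously:
\begin{enumerate}
\item $\alpha(G_p)=N$ if and only if $\delta^*(G_p)\ge1$;
\item the maximum independent sets of $G_p$ are exactly the maximum Frankl families if and only if $\delta^*(G_p)\ge2$.
\end{enumerate}
For every $p=p(n)$, the properties in {\rm(1)} and {\rm(2)} have probabilities $e^{-\Lambda_0(p)}+o(1)$ and $e^{-\Lambda_1(p)}+o(1)$, respectively. Both have the sharp threshold
\[
p_c:=\max\Big\{e^{1/\kappa},\ 1+\frac tn\Big\}\,\frac{n\ln n}{N}.
\]
\end{theorem}

For permutations the maximum is always $e$. For perfect matchings the formula changes at $t=(\sqrt e-1)n$, which is inside the range where stars are extremal. When $t=1$ we have $p_c\sim L_0/M$ and $p_a\sim 2p_c/n$, and Theorem~\ref{thm:old} is refined as follows.

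\begin{cor}\label{cor:one}
Let $t=1$, and fix $\varepsilon>0$ and $c\in\mathbb R$.
\begin{enumerate}
\item If $(1+\varepsilon)p_a\le p\le(1-\varepsilon)p_c$, then with high probability
\[\alpha(G_p)-N=(1+o(1))(V-N)(1-p)^M.\]
\item If $p=(L_0+c)/M$, then $\PP[\alpha(G_p)=N]\to\exp(-e^{-c})$.
\item If $p=(L_0+\ln L_0+c)/M$, then the probability that every maximum independent set of $G_p$ is a star tends to $\exp(-e^{-c})$.
\end{enumerate}
\end{cor}

The proofs require a description of the sets $A\subseteq\Omega$ for which $\ed(A)$, the number of edges of $G$ inside $A$, is small. For $t=1$ such descriptions follow from spectral and Friedgut--Kalai--Naor type results~\cite{BDLST,EFF,GMMPS}. We use entropy instead, and obtain the following removal lemma.

\begin{theorem}\label{thm:removal}
For all $\xi,\varepsilon>0$ there are $\delta>0$ and $n_0$ such that the following holds when $n\ge n_0$ and $t\le(1-\xi)n$. If $|A|\ge N$ and $\ed(A)\le\delta|A|^2$, then $|A\setminus F|\le\varepsilon|A|$ for some Frankl family $F$.
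\end{theorem}

No earlier intersection theorem is used in the proofs of Theorems~\ref{thm:allp}, \ref{thm:hit} and~\ref{thm:removal}. Taking $p=1$ therefore gives a new proof of the linear range of Kupavskii's theorem, together with the next result, for which we know of no earlier proof.

\begin{cor}\label{cor:GM}
For $n$ large and $t\le(1-\xi)n$, the largest $t$-intersecting families of perfect matchings of $\mathcal K_{2n}$ are the maximum Frankl families. In particular, for all large $n$ and all $t$ with $n\ge3t/2+1$, they are the stars of size $(2n-2t-1)!!$.
\end{cor}

The range $t=n-o(n)$ is not covered by our arguments, and we leave it open. Apart from the degenerate values $t\ge n-2$, stars are not extremal there.

\section{Notation, Background, and Preliminary Results}

Implicit constants may depend on $\xi$. All $o(1)$ terms are uniform over the sets and vertices involved. Edges of the host are written $\se$.

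\subsection{The graphs $G(n,t)$}

Let $V_\ell=\ell!$ if $\kappa=1$ and $V_\ell=(2\ell-1)!!$ if $\kappa=2$. Then $V=V_n$ and $|\calS_X|=V_{n-|X|}$. Set $N_0=V_{n-t}$. For $0\le i\le\ell$ we have
\begin{equation}\label{eq:ratio}
(\ell/e)^i\le V_\ell/V_{\ell-i}\le(2\ell)^i .
\end{equation}
Thus $\ln V\sim n\ln n$ and $\ln(V/N_0)\sim t\ln n$. The host has at most $2^nV$ matchings. If $Z$ is a matching, $\ell=n-|Z|\ge1$, and $y_\se\ge0$ for all $\se$, then expanding the product and using~\eqref{eq:ratio} gives
\begin{equation}\label{eq:mgf}
\frac1{|\calS_Z|}\sum_{\sigma\in\calS_Z}\ \prod_{\se\in\sigma\setminus Z}(1+y_\se)\le\exp\Big(\frac e\ell\sum_\se y_\se\Big).
\end{equation}
Let $q_s$ be the probability that a Poisson variable of mean $1/\kappa$ is less than $s$. So $q_s=0$ for $s\le0$, and $q_1=e^{-1/\kappa}$. The sequence $(q_s)_{s\ge0}$ is concave, and hence
\begin{equation}\label{eq:concave}
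q_s\ge (s/t)\,q_t\qquad\text{for all } s\le t.
\end{equation}

Put $\gamma=e^{1/\ln n}$. A nonempty set $B\subseteq\calS_Z$ is \emph{homogeneous with kernel $Z$} if every matching $T\supseteq Z$ satisfies
\[
|B\cap\calS_T|/|\calS_T|\le\gamma^{|T\setminus Z|}\,|B|/|\calS_Z|.
\]
The next lemma is the spread approximation procedure of Kupavskii and Zakharov~\cite{KZ}, with parameter tending to $1$.

\begin{lemma}\label{lem:part}
Every nonempty $A\subseteq\calS_Y$ has a partition into homogeneous sets whose kernels contain $Y$, such that the kernel $Z(\sigma)$ of the part containing a uniformly random $\sigma\in A$ satisfies
\[
\EE|Z(\sigma)\setminus Y|\le\big(1+\ln(|\calS_Y|/|A|)\big)\ln n.
\]
\end{lemma}
\begin{proof}
Choose $Z\supseteq Y$ to maximize $\gamma^{-|Z|}|A\cap\calS_Z|/|\calS_Z|$. Then $A\cap\calS_Z$ is homogeneous with kernel $Z$, and comparison with $Y$ gives $\gamma^{|Z\setminus Y|}\le|\calS_Y|/|A|$. Remove this part and repeat. The $k$th last element to be removed has $|Z\setminus Y|\le\ln(|\calS_Y|/k)\ln n$. Now average over $k$, using $|A|!\ge(|A|/e)^{|A|}$.
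\end{proof}

\begin{lemma}\label{lem:poisson}
Let $B,B'$ be homogeneous with kernels $Z,Z'$, where $n-|Z|=\Omega(n)$ and $|Z\triangle Z'|=o(n)$. If $\sigma\in B$ and $\tau\in B'$ are independent and uniform, then $|\sigma\cap\tau|-|Z\cap Z'|$ is asymptotically Poisson with mean $1/\kappa$. In particular, $\sigma$ and $\tau$ are adjacent with probability $q_{t-|Z\cap Z'|}+o(1)$.
\end{lemma}
\begin{proof}
An edge outside $Z$ lies in $\sigma$ with probability $O(1/n)$. So with high probability $\sigma$ avoids $Z'\setminus Z$, and likewise $\tau$ avoids $Z\setminus Z'$. It remains to consider $W=|(\sigma\setminus Z)\cap(\tau\setminus Z')|$.

Fix $k$ and put $\ell=n-|Z|$. Let $\mathcal T$ be the set of $k$-edge matchings that are vertex-disjoint from $Z$, and define $\mathcal T'$ in the same way from $Z'$. Over $T\in\mathcal T$, the numbers $\PP[T\subseteq\sigma]$ have sum $\binom\ell k$ and average $V_{\ell-k}/V_\ell\sim(\kappa\ell)^{-k}$. None exceeds $\gamma^k=1+o(1)$ times the average. Hence all but an $o(1)$ fraction of them are $(1+o(1))(\kappa\ell)^{-k}$. The same holds for $\tau$ and $\mathcal T'$. Since $|Z\triangle Z'|=o(\ell)$, the set $\mathcal T\cap\mathcal T'$ is a $1-o(1)$ fraction of both $\mathcal T$ and $\mathcal T'$. Therefore
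\[
\EE\binom Wk=\sum_{T\in\mathcal T\cap\mathcal T'}\PP[T\subseteq\sigma]\,\PP[T\subseteq\tau]\sim\binom\ell k(\kappa\ell)^{-k}\to\frac{\kappa^{-k}}{k!},
\]
and the method of moments applies.
\end{proof}

Take $B=B'=\Omega$ and note that the automorphisms of the host act transitively on $\Omega$. It follows that a random perfect matching meets a fixed one in an asymptotically Poisson number of edges, and that $q=q_t+o(1)$.

Call a Frankl family \emph{large} if it has size at least $0.9N$.

\begin{lemma}\label{lem:frankl}
We have $N=O(N_0)$. Let $F=F_X$ be large, with $|X|=t+2r$.
\begin{enumerate}
\item We have $r=O(1)$, with $r=0$ unless $t=\Omega(n)$, and $|F|\sim\binom{t+2r}rV_{n-t-r}$.
\item Either $|F|=N$ or $N-|F|\ge N/n^{O(1)}$.
\item If $F_{X'}$ is large and $X'\ne X$, then $|F\cap F_{X'}|=o(N)$.
\item For $v\notin F$ let $s=s(v)=t+r-|v\cap X|\ge1$. Then $d_F(v)\ge(q_s-o(1))|F|$. Vertices with $s=1$ exist, and they satisfy $d_F(v)\sim q_1|F|$.
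\end{enumerate}
\end{lemma}
\begin{proof}
Any Frankl family $F_X$ is the union of the stars $\calS_{X\setminus R}$ over the $r$-subsets $R$ of $X$. By~\eqref{eq:ratio}, its size is at most $N_0\big(e(t+2r)/(\xi n)\big)^r/r!$. This gives $N=O(N_0)$ and the claims about $r$.

All but an $O(1/n)$ fraction of $\calS_{X\setminus R}$ avoids $R$, and so lies in no other of these stars. This completes (1). It also shows that, up to $o(1)$ in total variation, we may sample $\sigma\in F$ by choosing first $R$ and then $\sigma\in\calS_{X\setminus R}$ uniformly.

Let $r_0=O(1)$ bound $r$ for all large families. By inclusion and exclusion, their sizes are all multiples of $V_{n-t-2r_0}\ge N_0/(2n)^{2r_0}$. This proves (2).

For (3), let $|X'|=t+2r'$ and assume by symmetry that $r\ge r'$. If $|X'\setminus X|>r'$, then with high probability $\sigma$ avoids $r'+1$ specified edges of $X'\setminus X$. Otherwise $|X\triangle X'|=O(1)$, so with high probability $R\subseteq X'$ and $\sigma$ avoids $R\cup(X'\setminus X)$. It then misses $r+|X'\setminus X|>r'$ edges of $X'$. In both cases $\sigma\notin F_{X'}$.

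For (4), the common edges of $\sigma$ and $v$ outside $X\setminus R$ lie in the subgraph of the host left uncovered by $X\setminus R$. Extending the edges of $v$ in this subgraph to a perfect matching of it, we bound their number by an asymptotically Poisson variable of mean $1/\kappa$. If $s\le\sqrt n$, then with high probability $R\subseteq v$, so $|v\cap(X\setminus R)|=t-s$ and the bound follows. If $s>\sqrt n$, then $|v\cap(X\setminus R)|\le t+r-s$, and the bound follows because $q_{s-r}\to1$. When $s=1$ the extension adds only $O(1)$ edges, so the bound is asymptotically exact. Finally, if $Y\subset X$ has $t+r-1$ edges, then most members of $\calS_Y$ have $s=1$.
\end{proof}

\subsection{Isoperimetry results}

Let $\varrho(A)=2\ed(A)/|A|^2$. This is the probability that two independent uniform members of $A$ are adjacent. We show that $\varrho(A)$ can fall below $q$ only if $A$ is correlated with a single matching.

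\begin{lemma}\label{lem:density}
If $|A|\ge N/n$, then $\varrho(A)\le q+o(1)$. Moreover, there is a matching $X$ with $|X|\le t\ln^3n$ and
\[
\frac1{|A|}\sum_{\sigma\in A}|\sigma\cap X|\ge\Big(1-\frac{\varrho(A)}q-o(1)\Big)t.
\]
If $|A|\ge V/\sqrt n$, then $\varrho(A)=q+o(1)$.
\end{lemma}
\begin{proof}
Let $\sigma,\tau\in A$ be independent and uniform. If $t\ge n/\ln^3n$, then $q\to1$ and $\EE|\sigma\cap\tau|\ge(1-\varrho(A))t$, so a suitable member of $A$ serves as $X$.

Otherwise, apply Lemma~\ref{lem:part} with $Y=\emptyset$. The mean kernel size is $O(t\ln^2n)$. So with high probability $Z(\sigma)$ and $Z(\tau)$ are \emph{short}, meaning of size at most $t\ln^{5/2}n=o(n)$. By Lemma~\ref{lem:poisson},
\[
\varrho(A)=\EE\,q_{t-|Z(\sigma)\cap Z(\tau)|}+o(1)\le q+o(1).
\]
By~\eqref{eq:concave}, this expression is also at least
\[
q_t\Big(1-\frac1t\,\EE\big[|\sigma\cap Z(\tau)|\,\mathbf 1_{Z(\tau)\text{ short}}\big]\Big)-o(1).
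\]
Hence some short kernel serves as $X$.

For the last claim, the average of $|\sigma\cap X|$ over $A$ is at most $(V/|A|)|X|/n=o(t)$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $N\le m=o(V)$ and $L=\ln(V/m)$. Uniformly in $\rho\in[0,1]$, the number of $m$-sets $A$ with $\varrho(A)\le\rho$ is at most $\exp\big((\rho/q+o(1))mL\big)$.
\end{proposition}
\begin{proof}
Let $z=n/\ln^3n$, and let $y=1-\rho/q-o(1)$ be given by Lemma~\ref{lem:density}. For each possible $X$, \eqref{eq:mgf} gives $\sum_{\sigma\in\Omega}z^{|\sigma\cap X|}\le Ve^{et}$. So the number of sets is at most
\[
2^nV\cdot z^{-ytm}\,\frac{(Ve^{et})^m}{m!}\le\exp\big(m\,[L+1-(y-o(1))\,t\ln n]\big).
\]
It is also at most $\binom Vm\le e^{m(L+1)}$. Since $L\to\infty$ and $L\le(1+o(1))t\ln n$, the smaller of these two bounds is at most $\exp((1-y+o(1))mL)$.
\end{proof}

\subsection{Probabilistic tools}

We use three known results.

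Frieze~\cite{Fr} proved that if $p\to0$ and $pV\to\infty$, then $\alpha(\GG(V,p))\sim2\ln(pV)/p$ with high probability.

Next, any random graph $H$ with independent edges satisfies
\begin{equation}\label{eq:var}
\operatorname{Var}\alpha(H)\le\EE\,\alpha(H).
\end{equation}
This is the Efron--Stein inequality~\cite[Chapter 3]{BLM} under vertex exposure, since $\sum_v(\alpha(H)-\alpha(H-v))^2\le\alpha(H)$.

Finally, let $B_1,B_2,\dots$ be finitely many decreasing events in $G_p$, each determined by a specified set of edges. Let $\Delta$ be the sum of $\PP[B_i\cap B_j]$ over the ordered pairs $i\ne j$ whose edge sets meet. Harris's inequality and the form of Janson's inequality due to Riordan and Warnke~\cite{RW} give
\begin{equation}\label{eq:janson}
\prod_i(1-\PP[B_i])\le\PP[\text{no }B_i\text{ occurs}]\le\exp\Big(-\sum_i\PP[B_i]+\Delta\Big).
\end{equation}

\section{Proofs of Theorems~\ref{thm:allp} and~\ref{thm:hit}}

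In this section we assume Theorem~\ref{thm:removal}, which is proved in Section~\ref{sec:removal}.

\begin{lemma}\label{lem:close}
Fix $\varepsilon>0$. Let $N\le m=o(V)$ and $pqm\ge(2+\varepsilon)\ln(V/m)$. With high probability, every independent $m$-set $A$ of $G_p$ satisfies $|A\setminus F|=o(m)$ for some Frankl family $F$.
\end{lemma}
\begin{proof}
Fix $\delta>0$ and put $L=\ln(V/m)$. By Proposition~\ref{prop:count}, the expected number of independent $m$-sets with $\varrho(A)=\rho\ge\delta$ is at most
\[
\exp\big((\rho/q+o(1))mL-p\rho m^2/2\big)\le\exp\big(-(\varepsilon\delta/2-o(1))mL\big).
\]
There are at most $m^2$ possible values of $\rho$. So with high probability every independent $m$-set has $\varrho(A)<\delta$, and Theorem~\ref{thm:removal} applies.
\end{proof}

To compare $G_p$ with an Erd\H{o}s--R\'enyi graph we interpolate between them, in the spirit of Bayati, Gamarnik and Tetali~\cite{BGT}.

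\begin{lemma}\label{lem:interp}
For $a,b\ge0$, the difference $\EE\,\alpha(G_{1-e^{-a}})-\EE\,\alpha(\GG(V,1-e^{-b}))$ lies between the minimum and the maximum of $b\binom{|T|}2-a\,\ed(T)$ over $T\subseteq\Omega$.
\end{lemma}
\begin{proof}
For $x\in[0,1]$, let $H_x$ contain each pair $uv$ independently with probability $1-e^{-w_{uv}}$, where $w_{uv}=xa\mathbf 1_{uv\in E(G)}+(1-x)b$. The derivative of $\EE\,\alpha(H_x)$ in $w_{uv}$ is $\EE[\alpha(H_x+uv)-\alpha(H_x)]$. Let $T_x$ be the intersection of all maximum independent sets of $H_x$. Adding $uv$ lowers $\alpha$ by one if $u,v\in T_x$, and otherwise leaves it unchanged. Hence
\[
\frac{\mathrm d}{\mathrm dx}\EE\,\alpha(H_x)=\EE\Big[b\binom{|T_x|}2-a\,\ed(T_x)\Big].
\]
Integrating over $[0,1]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
Write $\beta=\EE\,\alpha(\GG(V,pq))$. By~\eqref{eq:var}, $\alpha(G_p)$ is concentrated about its mean. Passing to subsequences, we may assume that $pd$ is bounded or tends to infinity.

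{\bf Case 1: $pd=O(1)$.} Use Lemma~\ref{lem:interp} with $a=-\ln(1-p)=O(1/V)$ and $b=-\ln(1-pq)=(q+o(1))a$. By Lemma~\ref{lem:density}, every $T$ has $\ed(T)=q\binom{|T|}2+o(V^2)$. So $\EE\,\alpha(G_p)=\beta+o(V)$. Counting isolated vertices gives $\beta=\Omega(V)$, while $N=o(V)$, and the result follows.

{\bf Case 2: $pd\to\infty$.} Let $m_0=2\ln(pd)/(pq)$. If $p\le N^{-1/2}$, then $\beta\sim m_0$ by Frieze's theorem and~\eqref{eq:var}. For larger $p$ we have $m_0=o(N)$, and $\beta=o(N)$ by monotonicity. It is therefore enough to show that $\alpha(G_p)\sim\max\{N,m_0\}$.

Fix $\varepsilon>0$ and let $m=\lceil(1+\varepsilon)\max\{N,m_0\}\rceil$. Then $m=o(V)$ and $\ln(V/m)\le\ln(pd)$, so Lemma~\ref{lem:close} applies. No Frankl family contains all but $o(m)$ elements of an $m$-set. Hence $\alpha(G_p)<m$ with high probability.

For the lower bound we may assume $m_0\ge N$, which gives $p=O(n\ln n/N)$. Use Lemma~\ref{lem:interp} with $a=-\ln(1-p)$ and $b=(q+\varepsilon)a$. By Lemma~\ref{lem:density}, the quantity $b\binom{|T|}2-a\,\ed(T)$ is nonnegative when $|T|\ge N/n$. For smaller $T$ it is at least $-a(N/n)^2=-o(N)$. Frieze's theorem now gives $\EE\,\alpha(G_p)\ge(q/(q+\varepsilon)-o(1))m_0$, and $\varepsilon$ was arbitrary.

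Finally, if $p=cp_a$ with $c>0$ fixed, then $\ln(pd)\sim t\ln n$ and $m_0\sim N/c$. The threshold statement follows by monotonicity.
\end{proof}

We turn to the exact problem. \emph{In Lemmas~\ref{lem:near}--\ref{lem:cluster} we assume that $(1+\varepsilon)p_a\le p\le1/2$ for a fixed $\varepsilon>0$, and we write $\lambda=pN$.} Thus $\lambda\ge2t\ln n/q$.

\begin{lemma}\label{lem:near}
With high probability, every independent set $I$ of $G_p$ with $|I|\ge N$ satisfies $|I\setminus F|\le N/100$ for some large $F$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:close} with $m=\lceil1.005N\rceil$ shows that $|I|<1.005N$. The same lemma with $m=N$ shows that some Frankl family contains $(1-o(1))N$ elements of $I$.
\end{proof}

For a large $F$, let $Y_F$ count the vertices outside $F$ with no $G_p$-neighbour in $F$. It is a sum of independent indicators, with mean
\[
W_F=\sum_{v\notin F}(1-p)^{d_F(v)}.
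\]

\begin{lemma}\label{lem:W}
Every large $F$ satisfies $W_F\le Ne^{-\lambda/10}$.
\end{lemma}
\begin{proof}
For $1\le s\le t+r$, the number of vertices with $s(v)=s$ is at most
\[
\binom{t+2r}{r+s}V_{n-t-r+s}\le\binom{t+2r}rV_{n-t-r}\,2^{t+r}(2n)^s\le N\exp\big(s\ln n+o(t\ln n)\big).
\]
By~\eqref{eq:concave} and $r=o(t)$, we have $\lambda q_s\ge(2-o(1))s\ln n$. So this number is at most $N\exp((1/2+o(1))\lambda q_s)$. By Lemma~\ref{lem:frankl}(4), each of these vertices contributes at most $\exp(-(0.9-o(1))\lambda q_s)$ to $W_F$. To finish, note that $0.4q_s\ge0.4/e>1/10$, and that there are $e^{o(\lambda)}$ values of $s$.
\end{proof}

\begin{definition}
A \emph{cluster} for $F$ is a set $J\subseteq\Omega\setminus F$ with $2\le|J|\le N/100$ for which there is $R\subseteq F$ such that
\begin{enumerate}
\item $|R|\le|J|$, and $G_p$ has no edge from $J$ to $F\setminus R$;
\item the bipartite subgraph of $G_{2p}$ between $J$ and $R$ is connected.
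\end{enumerate}
Let $Q_F$ be the largest total size of a collection of pairwise disjoint clusters for $F$.
\end{definition}

Suppose that $I$ is independent in $G_{p'}$, where $p\le p'\le2p$, and that $|I\setminus F|\le N/100$. Consider the bipartite subgraph of $G_{p'}$ between $I\setminus F$ and its neighbours in $F$. If its components are $(J_a,R_a)$, then $I$ avoids every $R_a$, so
\begin{equation}\label{eq:gain}
|I|\le|F|+\sum_a(|J_a|-|R_a|).
\end{equation}
Every $J_a$ with $|J_a|\ge\max\{2,|R_a|\}$ is a cluster. In particular, taking $p'=p$,
\begin{equation}\label{eq:gain2}
|I|\le|F|+Y_F+Q_F.
\end{equation}
We bound clusters by counting spanning trees, as Yang~\cite[Lemma 3.2]{Yang} does for Kneser graphs.

\begin{lemma}\label{lem:cluster}
Every large $F$ satisfies
\[
\sum_Je^{|J|}\,\PP[J\text{ is a cluster for }F]\le W_Fe^{-\lambda/20}.
\]
With high probability, $Y_F\le2W_F+n^2$ and $Q_F\le W_Fe^{-\lambda/20}+n^2$ for all large $F$.
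\end{lemma}
\begin{proof}
Let $|J|=j$ and $|R|=i$, where $1\le i\le j$. There are at most $N^i/i!$ choices of $R$. There are at most $j^{i+j}$ spanning trees between $J$ and $R$, each present in $G_{2p}$ with probability at most $(2p)^{i+j-1}$. Independently of this, $G_p$ has no edge from $J$ to $F\setminus R$ with probability at most $\prod_{v\in J}(1-p)^{d_F(v)-i}$. As $(1-p)^{-i}\le e^{\lambda/50}$, these products sum over $J$ to at most $(W_Fe^{\lambda/50})^j/j!$.

Using $j^j/j!\le e^j$ and $\sum_{i\le j}(2\lambda j)^i/i!\le(2e\lambda)^j$, we bound the sum in the lemma by
\[
\frac1{2p}\sum_{j\ge2}\theta^j,\qquad\text{where }\theta=4e^3\lambda e^{\lambda/50}pW_F.
\]
Lemma~\ref{lem:W} gives $pW_F\le\lambda e^{-\lambda/10}$. So $\theta=o(1)$, and the sum is at most
\[
\theta^2/p\le16e^6\lambda^3e^{-3\lambda/50}W_F\le W_Fe^{-\lambda/20}.
\]

Whether $J$ is a cluster depends only on the edges between $J$ and $F$, so these events are independent for disjoint sets $J$. Summing over collections of disjoint sets gives $\EE\,e^{Q_F}\le\exp(W_Fe^{-\lambda/20})$. Also $\EE\,e^{Y_F}\le e^{2W_F}$. By Markov's inequality, each of the two stated bounds fails for a given $F$ with probability at most $e^{-n^2}$. There are only $e^{O(n\ln n)}$ families.
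\end{proof}

Next we locate the time at which $\delta^*$ becomes positive. For $b\in\{0,1\}$, let $B_{F,v}$ be the event that $v\notin F$ has at most $b$ neighbours in $F$ in the graph $G_p$. By transitivity, every $v$ satisfies
\begin{equation}\label{eq:trans}
\sum_{F\text{ maximum},\ F\not\ni v}\PP[B_{F,v}]=\Lambda_b(p)/V.
\end{equation}

\begin{lemma}\label{lem:Lambda}
If $y=\Theta(1)$ is positive and $p=yn\ln n/N$, then
\[
\ln\Lambda_b(p)=\big(\max\{1-yq_1,\ 1+t/n-y\}+o(1)\big)\,n\ln n.
\]
\end{lemma}
\begin{proof}
We have $\PP[B_{F,v}]=\exp(-p\,d_F(v)+O(\ln n))$. Fix $v$, $r$ and $s$. The number of centres $X$ with $|X\setminus v|=r+s$ is at most $2^n4^n(2n)^{r+s}=n^se^{O(n)}$. By Lemma~\ref{lem:frankl}(4), the terms of~\eqref{eq:trans} with $s\le\sqrt n$ total at most $n^{-yq_1n+o(n)}$. Those with $\sqrt n<s\le t+r$ total at most $n^{t-yn+o(n)}$. This gives the upper bound.

A term of~\eqref{eq:trans} with $s=1$ gives the first lower bound. For the second, Lemma~\ref{lem:frankl}(3) shows that there are at least $t!=n^{t-o(n)}$ maximum families. Each has at least $V/2$ vertices outside it, and always $\PP[B_{F,v}]\ge(1-p)^N$.
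\end{proof}

The maximum in Lemma~\ref{lem:Lambda} is decreasing in $y$ and vanishes when $p=p_c$.

\begin{lemma}\label{lem:limit}
For every $p=p(n)$ and $b\in\{0,1\}$, we have $\PP[\delta^*(G_p)>b]=e^{-\Lambda_b(p)}+o(1)$.
\end{lemma}
\begin{proof}
Both the probability and $e^{-\Lambda_b(p)}$ increase with $p$, and $\Lambda_b(2p_c)=o(1)$. So we may assume that $p\le2p_c$ and $\Lambda:=\Lambda_b(p)\le\ln n$. By~\eqref{eq:trans}, each $B_{F,v}$ has probability at most $\Lambda/V$. By~\eqref{eq:janson}, it now suffices to show that $\Delta=o(1)$.

If two of the events share $h$ edges, then
\[
\PP[B_{F,v}\cap B_{F',v'}]\le(1-p)^{-h}\,\PP[B_{F,v}]\,\PP[B_{F',v'}].
\]
When $v=v'$, Lemma~\ref{lem:frankl}(3) gives $h=o(N)$, so by~\eqref{eq:trans} these pairs contribute at most $V^{o(1)}\Lambda^2/V$. When $v\ne v'$, the only possible shared edge is $vv'$, and this requires $v'\in F$. These pairs contribute at most $2\Lambda^2N/V=O(\Lambda^2/n)$.
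\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
The ``only if'' statements are deterministic. If $v\notin F$ has no neighbour in $F$, then $F\cup\{v\}$ is independent. If its only neighbour there is $w$, then $(F\setminus\{w\})\cup\{v\}$ is independent, and it is not a Frankl family by Lemma~\ref{lem:frankl}(3).

For the converse, choose $p$ with $\Lambda_0(p)=\ln n$. By Lemma~\ref{lem:Lambda}, $p\sim p_c$, and so $\lambda\ge n\ln n$. If $t\le\sqrt n$, then $p/p_a\to\infty$. Otherwise $q\to1$ and $p/p_a\ge(n+t)/(2t)-o(1)\ge1+\xi/3$. So Lemmas~\ref{lem:near}--\ref{lem:cluster} apply, and with high probability their conclusions hold. With high probability we also have $\delta^*(G_p)=0$ and $\delta^*(G_{2p})\ge2$, by Lemmas~\ref{lem:Lambda} and~\ref{lem:limit}. Moreover, with high probability no maximum family has a cluster, since the expected number of such clusters is at most $\Lambda_0(p)e^{-\lambda/20}=o(1)$.

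Assume all of this. Let $p\le p'\le2p$, and let $I$ be independent in $G_{p'}$ with $|I|\ge N$. Then $I$ is independent in $G_p$, so $|I\setminus F|\le N/100$ for some large $F$. By~\eqref{eq:gain2},
\[
N-|F|\le3W_F+2n^2\le3Nn^{-n/10}+2n^2.
\]
Lemma~\ref{lem:frankl}(2) shows that $F$ is maximum, so $F$ has no cluster. In~\eqref{eq:gain}, each component with $|J_a|\ge2$ therefore contributes a negative amount. Each component with $|J_a|=1$ contributes at most $1-\delta^*(G_{p'})$. If $\delta^*(G_{p'})\ge1$, this gives $|I|\le N$. If $\delta^*(G_{p'})\ge2$, there can be no components, so $I=F$.

This proves (1) and (2) on $[p,2p]$. By monotonicity, all the properties involved fail before time $p$ and hold after time $2p$. The remaining claims follow from Lemmas~\ref{lem:Lambda} and~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
For $t=1$ the large families are the $K$ stars, and $d_F(v)=M$ for all $v\notin F$. Thus $\Lambda_0(p)=e^{L_0}(1-p)^M$ and $\Lambda_1(p)=\Lambda_0(p)\big(1+Mp/(1-p)\big)$. Parts (2) and (3) now follow from Theorem~\ref{thm:hit}.

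In (1), every star has $W_F=W:=(V-N)(1-p)^M\ge V^{\varepsilon/2}$. By Chernoff's bound, with high probability $Y_F\sim W$ for all stars. The upper bound follows from~\eqref{eq:gain2} and Lemmas~\ref{lem:near} and~\ref{lem:cluster}. For the lower bound, fix a star $F$. The expected number of edges of $G_p$ among the vertices counted by $Y_F$ is at most $pW^2$, which is $o(W)$ by Lemma~\ref{lem:W}. Delete one end of each such edge and add the remaining vertices to $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:removal}}\label{sec:removal}

It suffices to take a sequence of sets $A$ with $|A|\ge N$ and $\varrho(A)\to0$, and to find Frankl families $F$ with $|A\setminus F|=o(|A|)$. We first discard the vertices with more than $\sqrt{\varrho(A)}\,|A|$ neighbours in $A$, which form an $o(1)$ fraction of $A$. We may then assume that $|A|\ge N_0/2$ and that every vertex of $A$ has at most $\delta|A|$ neighbours in $A$, where $\delta=o(1)$.

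Let $\sigma,\tau\in A$ be independent and uniform, and let
\[
X=\{\se:\ \PP[\se\in\sigma]>1/2\}.
\]
This is a matching, and it will be the centre of $F$. We record $\sigma$ by its difference from $X$; a related encoding, relative to the identity permutation, is used in~\cite{KKLS}. Define
\[
D(\sigma)=\sigma\triangle X,\qquad j(\sigma)=|X\setminus\sigma|,\qquad u(\sigma)=2j(\sigma)+t-|X|,
\]
and put $x_\se=\PP[\se\in D(\sigma)]$ and $U=\EE|u(\sigma)|$. Then $x_\se\le1/2$, $\sum_\se x_\se\le2n$, and
\begin{equation}\label{eq:ident}
|\sigma\cap\tau|-t=|D(\sigma)\cap D(\tau)|-\tfrac12\big(u(\sigma)+u(\tau)\big).
\end{equation}
Our goal is to show that $U=o(1)$. By~\eqref{eq:ident}, a large value of $U$ forces $\sum x_\se^2$ to be large, and we will see that this costs more entropy than $A$ can afford.

Let $C=e/\xi$. Since $t-|\sigma\cap X|=u-j$, \eqref{eq:ratio} gives
\begin{equation}\label{eq:size}
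|\calS_{\sigma\cap X}|\le N_0\,n^{u-j}\,C^{|u|+j}.
\end{equation}
The value of $u$ determines $j$, and there are at most $n^j/j!$ choices of $X\setminus\sigma$. So at most $e^CN_0n^uC^{|u|}$ members of $\Omega$ have a given value of $u$. Writing $u_+$ and $u_-$ for the positive and negative parts of $u$, we obtain
\begin{equation}\label{eq:neg}
\EE\,u_-=O(1/n),\qquad\EE\,u_+=U-O(1/n).
\end{equation}

For $Y\subseteq X$, let $A_Y=\{\sigma\in A:\sigma\cap X=Y\}$. Set $C_1=2eC$ and
\[
\Phi=\EE\ln\frac{|\calS_{\sigma\cap X}|}{|A_{\sigma\cap X}|}\ge0,\qquad\psi(x)=x\ln\max\{1,nx/C_1\},\qquad\Psi=\sum_\se\psi(x_\se).
\]

\begin{lemma}\label{lem:entropy}
Both $\Phi$ and $\Psi$ are at most $U\ln(Cn)+O(1)$.
\end{lemma}
\begin{proof}
By subadditivity, the entropy of $\sigma\cap X$ is at most $\sum_{\se\in X}x_\se\ln(e/x_\se)$. The chain rule gives
\[
\ln|A|\le\sum_{\se\in X}x_\se\ln(e/x_\se)+\EE\ln|\calS_{\sigma\cap X}|-\Phi.
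\]
Substituting~\eqref{eq:size} and $\EE j=\sum_{\se\in X}x_\se$, we get
\[
\Phi+\sum_{\se\in X}x_\se\ln\frac{nx_\se}{eC}\le U\ln(Cn)+\ln2.
\]
Each summand is at least $\psi(x_\se)-C/n$. Hence
\begin{equation}\label{eq:inside}
\Phi+\sum_{\se\in X}\psi(x_\se)\le U\ln(Cn)+O(1).
\end{equation}

It remains to show that $\sum_{\se\notin X}\psi(x_\se)\le\Phi+o(1)$. Let $y_\se=nx_\se/(2C)$ if $\se\notin X$ and $x_\se>C_1/n$, and let $y_\se=0$ otherwise. If $n-|Y|\ge\xi n/2$, then Jensen's inequality and~\eqref{eq:mgf} give
\[
\EE\Big[\sum_{\se\in\sigma}\ln(1+y_\se)\ \Big|\ \sigma\in A_Y\Big]\le\ln\frac{|\calS_Y|}{|A_Y|}+\frac{2C}n\sum_\se y_\se.
\]
For any $Y$ the left side is at most $n^2$, and the remaining sets $Y$ have total probability at most $2^nV_{\lceil\xi n/2\rceil}/|A|\le e^{-n}$. Averaging over $Y$ yields
\[
\sum_{\se:\,y_\se>0}x_\se\big(\ln(1+y_\se)-1\big)\le\Phi+o(1).
\]
Each summand here is at least $\psi(x_\se)$, as required.
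\end{proof}

Call an edge $\se$ \emph{heavy} if $x_\se\ge n^{-1/4}$. A heavy edge has $\psi(x_\se)\ge(3/4-o(1))x_\se\ln n$ and $x_\se^2\le x_\se/2$. So Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:heavy}
\sum_{\se\text{ heavy}}x_\se^2\le\big(\tfrac23+o(1)\big)U+o(1).
\end{equation}

\begin{lemma}\label{lem:bounded}
We have $U=O(1)$. Each of $\Phi$, $\EE j$, $\big||X|-t\big|$ and $\max_{\sigma\in A}u_+(\sigma)$ is $O(\ln n)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:ident}, for every pair $\sigma,\tau$,
\begin{equation}\label{eq:pair}
|D(\sigma)\cap D(\tau)|\ge\tfrac12\big(u(\sigma)+u(\tau)\big)\,\mathbf 1_{|\sigma\cap\tau|\ge t}.
\end{equation}
Take expectations, and use symmetry, the degree bound and~\eqref{eq:neg}. This gives
\[
\sum_\se x_\se^2\ge(1-\delta)\,\EE u_+-\EE u_-\ge(1-\delta)U-o(1).
\]
Edges with $x_\se\le eC_1/n$ contribute at most $2eC_1$ to the left side. Every other edge has $x_\se\le\psi(x_\se)$, so those that are not heavy contribute at most $n^{-1/4}\Psi=o(U+1)$. With~\eqref{eq:heavy}, we get $(1-\delta)U\le(2/3+o(1))U+O(1)$. Thus $U=O(1)$, and $\Phi,\Psi=O(\ln n)$.

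The same splitting shows that the sum of $x_\se$ over any set of at most $2n$ edges is at most $2eC_1+\Psi=O(\ln n)$. Applied to $X$, this bounds $\EE j$, and hence also $|X|-t=2\EE j-\EE u$. Finally, fix $\sigma\in A$ with $u(\sigma)\ge0$ and average~\eqref{eq:pair} over $\tau$ alone. We obtain
\[
(1-\delta)u(\sigma)-U\le2\sum_{\se\in D(\sigma)}x_\se=O(\ln n).\qedhere
\]
\end{proof}

The edges with very small $x_\se$ are responsible for the term $O(1)$ above. We remove their contribution by passing to kernels.

\begin{lemma}\label{lem:zero}
We have $U=o(1)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:part} to each nonempty $A_Y\subseteq\calS_Y$. The kernels satisfy $\sigma\cap X\subseteq Z(\sigma)\subseteq\sigma$. So $\widetilde D(\sigma):=Z(\sigma)\triangle X$ is a subset of $D(\sigma)$, and $|X\setminus Z(\sigma)|=j(\sigma)$. Just as in~\eqref{eq:ident},
\begin{equation}\label{eq:ident2}
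|Z(\sigma)\cap Z(\tau)|-t=|\widetilde D(\sigma)\cap\widetilde D(\tau)|-\tfrac12\big(u(\sigma)+u(\tau)\big).
\end{equation}
Let $\tilde x_\se=\PP[\se\in\widetilde D(\sigma)]\le x_\se$. By Lemmas~\ref{lem:part} and~\ref{lem:bounded},
\begin{equation}\label{eq:small}
\sum_\se\tilde x_\se=\EE|\widetilde D(\sigma)|\le\EE j+(1+\Phi)\ln n=O(\ln^2n).
\end{equation}

Call a part of the partition, and each of its members, \emph{typical} if its kernel $Z$ has $|Z\triangle X|\le\sqrt n$. The atypical members have probability $O(n^{-1/2}\ln^2n)$. Since $u_+=O(\ln n)$ throughout $A$, they contribute $o(1)$ to $\EE u_+$.

As $|X|=t+O(\ln n)$, Lemma~\ref{lem:poisson} applies to any two typical parts $B,B'$. If their kernels share fewer than $t$ edges, then at least $(q_1-o(1))|B||B'|$ pairs in $B\times B'$ are adjacent. However, $B\times A$ contains at most $\delta|B||A|$ adjacent pairs. It follows that, uniformly over typical $\sigma$,
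\[
\PP_\tau\big[|Z(\sigma)\cap Z(\tau)|\ge t\big]=1-o(1).
\]
We now repeat the first step of the proof of Lemma~\ref{lem:bounded}, with~\eqref{eq:ident2} in place of~\eqref{eq:ident}:
\[
\sum_\se\tilde x_\se^2\ge\EE\big[u(\sigma)\,\mathbf 1_{|Z(\sigma)\cap Z(\tau)|\ge t}\big]\ge U-o(1).
\]
On the other hand, \eqref{eq:heavy} and~\eqref{eq:small} give
\[
\sum_\se\tilde x_\se^2\le\sum_{\se\text{ heavy}}x_\se^2+O(n^{-1/4}\ln^2n)\le\tfrac23U+o(1).
\]
Together these force $U=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Since $u$ takes integer values, Lemma~\ref{lem:zero} shows that $u(\sigma)=0$ for all but $o(|A|)$ members of $A$. These members share a value $r=j(\sigma)\ge0$, for which $|X|=t+2r$ and $|\sigma\cap X|=t+r$. They all lie in $F_X$.
\end{proof}

\section{Proof of Corollary~\ref{cor:GM}}

By Lemma~\ref{lem:frankl}(4), $\delta^*(G)\ge2$ for large $n$. At $p=1$, statement (2) of Theorem~\ref{thm:hit} is deterministic. It has positive probability for large $n$, so it is true. This proves the first claim.

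Now let $\kappa=2$ and $k=n-t$. The condition $n\ge3t/2+1$ says that $t+2\le2k$, and we may take $\xi=1/3$. By Lemma~\ref{lem:frankl}(1), a large family with $r\ge2$ would have size
\[
(1+o(1))\,\frac{(t/2k)^r}{r!}\,V_k\le\big(\tfrac12+o(1)\big)V_k,
\]
which is impossible since $N\ge V_k$. A Frankl family with $r=1$ has size $(t+2)V_{k-1}-(t+1)V_{k-2}$. For fixed $k$ this increases with $t$, so it is at most
\[
2kV_{k-1}-(2k-1)V_{k-2}=V_k-2V_{k-2}<V_k.
\]
Hence the maximum Frankl families are those with $r=0$, which are the stars.\qed

\end{document}
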